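\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Chowla's conjecture along Piatetski-Shapiro sequences]{Chowla's conjecture along typical Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11N37; Secondary: 11K16, 11B30}
\keywords{Liouville function, Chowla's conjecture, Piatetski-Shapiro sequence, normality}

\begin{abstract}
Let $\lambda$ be the Liouville function. We prove that the sequence $\lambda(\fl{\alpha n^c})$ is normal for almost all $\alpha>0$ and $1<c<2$, so that it satisfies Chowla's conjecture of every order, with ordinary averages. For $\alpha=1$ we show that all correlations tend to zero in the mean over $c$, in the whole range $c>1$. In particular, $\lambda(\fl{n^c})$ contains every sign pattern for almost every $c>1$. Moreover, we prove that $\lambda(\fl{n^{c_1}})\cdots\lambda(\fl{n^{c_k}})$ has mean zero for arbitrary $c_1,\ldots,c_{k-1}>0$ and almost every $c_k>0$.
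\end{abstract}

\maketitle

\section{Introduction}

In 1965, Chowla \cite{C} conjectured that the Liouville function $\lambda(n)=(-1)^{\Omega(n)}$ satisfies
\begin{equation}\label{eq:Chowla}
\lim_{N\to\infty}\frac1N\sum_{n\le N}\lambda(n+h_1)\cdots\lambda(n+h_k)=0
\end{equation}
for every $k\ge1$ and all distinct non-negative integers $h_1,\ldots,h_k$. Equivalently, $\lambda$ should be \emph{normal}, which means that each of the $2^k$ sign patterns of length $k$ occurs in it with frequency $2^{-k}$. For logarithmic averages this was proved by Tao \cite{T} for $k=2$, and by Tao and Ter\"av\"ainen \cite{TT} for odd $k$. The case $k=2$ with ordinary averages is the subject of the recent preprint \cite{O}. Correlations of every order are known to vanish after an additional averaging over the shifts. Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} showed this for independently varying shifts, and their joint work with Ter\"av\"ainen and Ziegler \cite{MRTTZ} covers one-parameter families of shifts.

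One may also ask for cancellation when $\lambda$ is sampled along other sequences. Frantzikinakis \cite{F} investigated this problem for deterministic and for independent sequences, and Ter\"av\"ainen and Walker \cite{TW} obtained a logarithmic two-point result for Beatty sequences. The simplest sequences of superlinear growth which remain close to the integers are the Piatetski-Shapiro sequences $\fl{n^c}$ or, more generally, $\fl{\alpha n^c}$. For them the problem has two forms. Is $\lambda(\fl{\alpha n^c})$ normal for non-integral $c>1$? And are the sequences $\lambda(\fl{n^{c_j}})$ uncorrelated for distinct non-integral exponents?

The first question has a positive answer for the Thue--Morse sequence in place of $\lambda$, with $\alpha=1$ and $1<c<3/2$, by a theorem of M\"ullner and Spiegelhofer \cite{MS}. In multiplicative problems even a single sum along $\fl{n^c}$ is understood only for $c$ close to $1$, and it is customary to consider almost all exponents. For example, Leitmann and Wolke \cite{LW} proved the prime number theorem along $\fl{n^c}$ for almost all $c\in(1,2)$, and Deshouillers \cite{D} found infinitely many primes of this form for almost all $c>1$ (see also \cite{HR}). These results do not concern the joint behaviour of consecutive terms.

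In this paper we answer both questions for almost all values of the parameters, the first one in the range $1<c<2$. To the best of our knowledge, no result for correlations of every order was known along such sequences. Throughout, $\lambda(m)=0$ for $m\le0$, and ``almost all'' refers to the Lebesgue measure.

\begin{theorem}\label{thm:normal}
For almost all $(\alpha,c)\in(0,\infty)\times(1,2)$ the sequence $\lambda(\fl{\alpha n^c})$ is normal. That is, for every $k\ge1$ and all distinct non-negative integers $h_1,\ldots,h_k$,
\begin{equation}\label{eq:normal}
\lim_{N\to\infty}\frac1N\sum_{n\le N}\prod_{j=1}^k\lambda(\fl{\alpha(n+h_j)^c})=0.
\end{equation}
\end{theorem}

Note that \eqref{eq:normal} has ordinary averages and fixed shifts, and that \eqref{eq:Chowla} is its boundary case $\alpha=c=1$. The arithmetic input is the Gowers uniformity of $\lambda$ in almost all short intervals \cite{MRTTZ}. That theorem comes without a rate, so it cannot be used in the Borel--Cantelli lemma. We therefore apply it only to a local average of the correlation, which it bounds for \emph{all} parameters. The difference between the correlation and its local average is then estimated in mean square, with a power saving and without any arithmetic.

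Next, let us fix $\alpha=1$ and remove the restriction $c<2$. In this case we obtain convergence in the mean.

\begin{theorem}\label{thm:mean}
Let $I\subset(1,\infty)$ be a bounded interval and let $h_1,\ldots,h_k$ be distinct non-negative integers. Then, uniformly for complex numbers $b_n$ with $|b_n|\le1$,
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\int_I\Bigl|\frac1N\sum_{n\le N}b_n\prod_{j=1}^k\lambda(\fl{(n+h_j)^c})\Bigr|\,dc=0.
\end{equation}
Consequently, for almost every $c>1$, each sign pattern of length $k$ occurs in $\lambda(\fl{n^c})$ with upper density at least $2^{-k}$.
\end{theorem}

For the second question it is enough that one of the exponents is typical.

\begin{theorem}\label{thm:distinct}
Let $(b_n)$ be a bounded sequence of complex numbers. Then, for almost every $c>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}b_n\lambda(\fl{n^c})=0.
\]
In particular, for all $c_1,\ldots,c_{k-1}>0$ and almost every $c_k>0$,
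\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\lambda(\fl{n^{c_1}})\cdots\lambda(\fl{n^{c_k}})=0.
\]
\end{theorem}

We stress that these are metric results, and they do not answer either question for any prescribed exponent. Nor do we prove that the integrand in \eqref{eq:mean} tends to zero almost everywhere when $k\ge2$.

Let us recall that the \emph{Gowers norm} of order $s\ge1$ of a finitely supported function $f\colon\Z\to\R$ is given by
\[
\|f\|_{U^s}^{2^s}=\sum_{m\in\Z}\sum_{d\in\Z^s}\prod_{\omega\in\{0,1\}^s}f(m+\omega\cdot d).
\]
For positive integers $x,H$ and $J=\{x,x+1,\ldots,x+H-1\}$ we put
\[
u_s(x,H)=\|\lambda1_J\|_{U^s}/\|1_J\|_{U^s}.
\]
We write $e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to the nearest integer.

\section{Local averages}

In this section we deal with the arithmetic part of the proof of Theorem \ref{thm:normal}. It is convenient to replace $\lambda(\fl z)$ by the function
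\[
\lambda_\eps(z)=\lambda(\fl z)\min(1,\|z\|/\eps),\qquad z\in\R,
\]
where $0<\eps<1/4$ is fixed. It is bounded by $1$, has Lipschitz constant $1/\eps$, and equals $\lambda(\fl z)$ unless $\|z\|<\eps$.

In this section and the next we fix integers $0=h_1<h_2<\cdots<h_k$ and a rectangle
\[
\mathcal Q=[-A,A]\times[c_0,c_1],\qquad 1<c_0<c_1<2,
\]
and we put $\eta=\frac1{10}\min(c_0-1,2-c_1)$. Implied constants may depend on these data and on $\eps$. For integers $N<N'\le2N$ let $\rho=N^{-2\eta}$ and
\[
F(a,c)=\frac1N\sum_{N<n\le N'}\prod_{j=1}^k\lambda_\eps\Bigl(e^an^c\Bigl(1+\frac{h_jc}n\Bigr)\Bigr),\qquad
F^*(a,c)=\frac1\rho\int_0^\rho F(a+t,c)\,dt.
\]
Here $a=\log\alpha$, and $(n+h_j)^c$ has been replaced by its linear approximation, as in \cite{MS}.

\begin{lemma}\label{lem:local}
As $N\to\infty$, we have $F^*(a,c)\to0$ uniformly for $(a,c)\in\mathcal Q$ and $N<N'\le2N$.
\end{lemma}

The proof rests on the following theorem of Matom\"aki, Radziwi{\l}{\l}, Tao, Ter\"av\"ainen and Ziegler.

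\begin{lemma}\label{lem:MRTTZ}
Let $s\ge1$ and $0<\theta<1$ be fixed. Then, as $X\to\infty$,
\[
\sum_{X\le x\le2X}u_s(x,H)=o(X)
\]
uniformly for integers $H$ with $X^\theta\le H\le X$.
\end{lemma}
\begin{proof}
See \cite[Corollary 1.6]{MRTTZ}, where the sum is written as an integral over $x$.
\end{proof}

We shall use it through a version of the generalized von Neumann inequality.

\begin{lemma}\label{lem:vonNeumann}
Let $s\ge0$, let $\ell_1,\ldots,\ell_s$ be non-zero integers and let $C\ge1$. Assume that $g_1,\ldots,g_s\colon\R\to[-1,1]$ have Lipschitz constant at most $C$, and that $y_1,\ldots,y_M$ is a monotone sequence with
\[
\gamma/C\le|y_{n+1}-y_n|\le C\gamma\qquad(1\le n<M)
\]
for some $0<\gamma\le1$. Then, for positive integers $x$ and $H\le M\gamma$,
\[
\frac1M\sum_{n\le M}\Bigl|\frac1H\int_x^{x+H}\lambda_\eps(z)\prod_{i=1}^sg_i(z+\ell_iy_n)\,dz\Bigr|\ll u_{s+1}(x,H)+\gamma,
\]
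where the constant depends only on $C$ and $\ell_1,\ldots,\ell_s$.
\end{lemma}
\begin{proof}
Denote the expression inside the absolute value by $\Phi(y_n)$. The function $\Phi$ has Lipschitz constant $O(1)$, so $|\Phi(y_n)|$ differs by $O(\gamma)$ from the mean of $|\Phi|$ over $[y_n,y_n+\gamma/C)$. These intervals are disjoint and can be covered by $O(M\gamma/H)$ intervals of length $H$. After translating the functions $g_i$, it therefore suffices to show that
\[
\frac1H\int_0^Hb(y)\Phi(y)\,dy\ll u_{s+1}(x,H),
\]
where $b(y)$ is the sign of $\Phi(y)$.

Write $z=x+m+\sigma$ and $y=d+\tau$ with integers $0\le m,d<H$ and $\sigma,\tau\in[0,1)$. For fixed $\sigma,\tau$ we have to estimate a sum of the form
\[
\frac1{H^2}\sum_{0\le m,d<H}\lambda(x+m)f_0(d)\prod_{i=1}^sf_i(m+\ell_id),\qquad|f_i|\le1.
\]
Put $K=1+\sum_i|\ell_i|$ and take a prime $p\in(4KH,8KH]$. Extending the functions by zero, we may regard the sum as one over $(\Z/p\Z)^2$. The form $m$ is not proportional to any of the $s+1$ forms $d$, $m+\ell_1d,\ldots,m+\ell_sd$. Hence $s+1$ applications of the Cauchy--Schwarz inequality (see \cite[Theorem 2.3]{GW}) bound the sum by a constant times the normalized $U^{s+1}(\Z/p\Z)$ norm of $\lambda(x+m)1_{[0,H)}(m)$. Since $p>4H$, this norm is $\ll u_{s+1}(x,H)$.
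\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Put $X=e^aN^c$ and $H=\fl{N^\eta}$. The substitution $z=e^{a+t}n^c$ gives
\[
F^*(a,c)=\frac1{\rho N}\sum_{N<n\le N'}\int_{Z_n}W_n(z)\frac{dz}z,\qquad
W_n(z)=\prod_{j=1}^k\lambda_\eps\Bigl(z+\frac{h_jcz}n\Bigr),
\]
where $Z_n=[e^an^c,e^{a+\rho}n^c]\subset[X,8X]$ for large $N$. Since $|W_n|\le1$, we have
\[
\int_{Z_n}W_n(z)\frac{dz}z=\sum_{x\in Z_n\cap\Z}\frac1{xH}\int_x^{x+H}W_n(z)\,dz+O(H/X).
\]
Moreover, $cz/n=cx/n+O(H/N)$ for $z\in[x,x+H]$. Therefore
\[
F^*(a,c)\ll\frac1{\rho NX}\sum_{X\le x\le8X}\ \sum_{n:\,x\in Z_n}\Bigl|\frac1H\int_x^{x+H}\prod_{j=1}^k\lambda_\eps\Bigl(z+h_j\frac{cx}n\Bigr)dz\Bigr|+\frac HN+\frac H{\rho X},
\]
where we have dropped the condition $N<n\le N'$.

For fixed $x$ the variable $n$ runs over $M\asymp\rho N$ consecutive integers of size $\asymp N$. The gaps between the numbers $y_n=cx/n$ are $\asymp\gamma=N^{c-2}$, and $M\gamma\asymp N^{c-1-2\eta}$ exceeds $H$ for large $N$. Since $h_1=0$ and the other $h_j$ are non-zero, Lemma \ref{lem:vonNeumann} yields
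\[
F^*(a,c)\ll\frac1X\sum_{X\le x\le8X}u_k(x,H)+N^{-\eta}.
\]
We have $(8X)^{\eta/3}\le H\le X$ for large $N$, so the assertion follows from Lemma \ref{lem:MRTTZ}.
\end{proof}

\section{An estimate for the variance}

It remains to compare $F$ with $F^*$. In logarithmic coordinates, $F$ is a discrete average of one bounded function of two variables over a two-parameter family of lines. The next lemma is thus a discrete form of the classical smoothing property of the Radon transform.

\begin{lemma}\label{lem:variance}
Uniformly for $N<N'\le2N$, we have
\[
\iint_{\mathcal Q}|F(a,c)-F^*(a,c)|^2\,da\,dc\ll N^{-\eta}\log^3N.
\]
\end{lemma}
\begin{proof}
Let $\psi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\Psi(v,w)=\psi(w-\log N)\prod_{j=1}^k\lambda_\eps(e^v+h_je^{v-w})
\]
for $-A\le v\le A+1+c_1\log2N$, and $\Psi(v,w)=0$ for other $v$. This function is Lipschitz in $w$ with constant $O(N^{c_1-1})$, and so
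\begin{equation}\label{eq:norms}
\|\Psi\|_2^2\ll\log N,\qquad\|\partial_w\Psi\|_2^2\ll N^{2(c_1-1)}\log N.
\end{equation}
For $\Phi\in L^2(\R^2)$ and $(a,c)\in\R\times[c_0,c_1]$ define
\[
\mathcal T\Phi(a,c)=\frac1N\sum_{N<n\le N'}\Phi\bigl(a+c\log n,\ \log n-\log c\bigr).
\]
For each $n$ the change of variables is injective and its Jacobian has modulus $1/c$. Hence $\|\mathcal T\Phi\|_2\ll\|\Phi\|_2$. On $\mathcal Q$ we have $F-F^*=\mathcal T(\Psi-\Psi^*)$, where $\Psi^*(v,w)=\rho^{-1}\int_0^\rho\Psi(v+t,w)\,dt$. The Fourier transform of $\Psi-\Psi^*$ at $(\xi,\omega)$ is
\[
\ll\min(1,\rho|\xi|)\,|\widehat\Psi(\xi,\omega)|.
\]

Put $W=N^{c_1-1+\eta}\le N^{1-9\eta}$, and let $\Phi$ be the part of $\Psi-\Psi^*$ with frequencies $|\xi|>N^\eta$, $|\omega|\le W$. By \eqref{eq:norms}, the squared norm of the remaining part is $O(N^{-2\eta}\log N)$, so it suffices to estimate $\|\mathcal T\Phi\|_2$. The Fourier transform of $\mathcal T\Phi$ with respect to $a$ equals
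\[
D(\xi,c)=\int_{-W}^W\widehat\Phi(\xi,\omega)e(-\omega\log c)S(c\xi+\omega)\,d\omega,\qquad
S(\tau)=\frac1N\sum_{N<n\le N'}e(\tau\log n).
\]
We claim that, for $|\xi|>N^\eta$,
\begin{equation}\label{eq:claim}
\int_{c_0}^{c_1}|D(\xi,c)|^2\,dc\ll N^{-\eta}\log^2N\int_{-W}^W|\widehat\Phi(\xi,\omega)|^2\,d\omega.
\end{equation}

First, let $|\xi|\le WN^\eta$. Then $\tau=c\xi+\omega$ satisfies $|\tau|\le3N^{1-8\eta}$, and the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $S(\tau)\ll(1+|\tau|)^{-1}$. Thus
\[
\int_{-W}^W|S(c\xi+\omega)|\,d\omega\ll\log N,\qquad
\int_{c_0}^{c_1}|S(c\xi+\omega)|\,dc\ll\frac{\log N}{|\xi|},
\]
and \eqref{eq:claim} follows from Schur's test.

Next, let $|\xi|>WN^\eta$. By the mean value theorem for Dirichlet polynomials \cite[Theorem 6.1]{M},
\[
\int_{-W}^W\int_{c_0}^{c_1}|S(c\xi+\omega)|^2\,dc\,d\omega\ll W\Bigl(\frac1N+\frac1{|\xi|}\Bigr)\ll N^{-\eta},
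\]
and \eqref{eq:claim} follows from the Cauchy--Schwarz inequality.

Integrating \eqref{eq:claim} over $\xi$ and using Plancherel's theorem with \eqref{eq:norms}, we obtain the lemma.
\end{proof}

We can now combine the two parts.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
There are countably many tuples of shifts, and countably many rectangles $\mathcal Q$ cover $\R\times(1,2)$. So we may fix both and, after translating $n$, assume that $0=h_1<\cdots<h_k$.

Fix $\eps$, put $N_i=\fl{(1+\eps)^i}$, and for large $i$ let $F_i,F_i^*$ correspond to $N=N_i$, $N'=N_{i+1}$. By Lemma \ref{lem:variance}, the series $\sum_i|F_i-F_i^*|^2$ is integrable over $\mathcal Q$, so $F_i-F_i^*\to0$ almost everywhere. By Lemma \ref{lem:local}, also $F_i\to0$ almost everywhere. Let $(a,c)$ be such a point and $\alpha=e^a$. Since
\[
\alpha(n+h_j)^c=\alpha n^c(1+h_jc/n)+O(n^{c_1-2})
\]
and $\lambda_\eps$ is Lipschitz, summation over the blocks gives
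\[
\sum_{n\le N_i}\prod_{j=1}^k\lambda_\eps(\alpha(n+h_j)^c)=o(N_i).
\]
The sequence $\alpha n^c$ is uniformly distributed mod $1$ (see \cite[Theorem 3.5]{KN}). Hence replacing $\lambda_\eps(z)$ by $\lambda(\fl z)$ changes at most $(2k\eps+o(1))N_i$ terms. Passing from $N_i$ to any $N\in[N_i,N_{i+1}]$ adds $O(\eps N_i)$ terms. Therefore
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n\le N}\prod_{j=1}^k\lambda(\fl{\alpha(n+h_j)^c})\Bigr|\ll k\eps
\]
with an absolute constant. Letting $\eps\to0$ along a sequence completes the proof.
\end{proof}

\section{Version for pure powers}\label{sec:pure}

In this section we prove Theorem \ref{thm:mean}. We start by choosing coordinates in which a change of the exponent becomes a translation. Let $c_*$ lie in a fixed compact subset of $(0,\infty)$, let $N$ be large, and put
\begin{equation}\label{eq:coordinates}
L=\log N,\qquad X=N^{c_*},\qquad\phi(t)=L\log\frac{\log t}L,\qquad E(v)=\exp(c_*Le^{v/L}).
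\end{equation}
Then
\begin{equation}\label{eq:translation}
n^c=E(u+\phi(n))\qquad\text{for }c=c_*e^{u/L}.
\end{equation}
For $N\le t\le3N$ we have $0\le\phi(t)\le\log(t/N)$ and $|\phi^{(j)}(t)|\asymp N^{-j}$ for each fixed $j\ge1$. For bounded $v$ we have $E(v)\asymp X$. For $z\asymp X$ the inverse function $V$ of $E$ satisfies $V'(z)\asymp X^{-1}$ and $V^{(j)}(z)\ll X^{-j}$.

For the rest of this section assume that $c_*\in I$, where $I$ is a compact subinterval of $(r,r+1)$ and $r$ is a positive integer. All limits will be uniform in $c_*$. Fix a smooth function $\kappa\colon\R\to[0,1]$, equal to $1$ on $[0,3]$ and supported in $[-1,4]$, and let
\[
G(v)=\kappa(v)\lambda_\eps(E(v)).
\]
The Lipschitz constant of $G$ is $O(X)$. Hence changing its argument by $O(N^{-r-1})$ changes its value by $o(1)$.

For $R=\sum_ip_iT^i\in\Z[T]$ we write $R\phi(n)=\sum_ip_i\phi(n+i)$. Let $\ord R$ be the order of vanishing of $R$ at $T=1$, with $\ord0=\infty$. If $\ord R=j$, we call the coefficient of $(T-1)^j$ in $R$ its \emph{initial coefficient}. For a list $\mathcal R=(R_0,\ldots,R_s)$ of such polynomials put
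\[
J_N(\mathcal R)=\frac1N\sum_{N<n\le2N}\Bigl|\int_\R\prod_{i=0}^sG(v+R_i\phi(n))\,dv\Bigr|.
\]
The following proposition is proved by an adaptation of Bergelson's PET induction \cite{B}.

\begin{proposition}\label{prop:PET}
Assume that $s\ge1$ and
\begin{equation}\label{eq:separated}
\ord(R_0-R_i)\le r\qquad\text{for }1\le i\le s.
\end{equation}
Then $J_N(\mathcal R)\to0$ as $N\to\infty$.
\end{proposition}
\begin{proof}
Subtracting one polynomial from all members of $\mathcal R$ changes neither $J_N(\mathcal R)$ nor \eqref{eq:separated}. We call a list satisfying \eqref{eq:separated} \emph{reduced} if it contains the zero polynomial and $\ord R_0\le\ord R_i$ for all $i$. Subtracting a member $R_i$ for which $\ord(R_0-R_i)$ is minimal produces a reduced list, so we consider only such lists.

Let $w_j$ be the number of distinct initial coefficients among the members of order $j$. We argue by induction on $(w_0,\ldots,w_r)$ in the lexicographic order, which is a well-ordering.

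\smallskip
\emph{First, assume that $\ord R_0=r$.} Let $\ell_i\in\Z$ be the coefficient of $(T-1)^r$ in $R_i-R_0$. By \eqref{eq:separated}, $\ell_i\ne0$ for $i\ge1$, and Taylor's formula gives
\[
(R_i-R_0)\phi(n)=\ell_i\phi^{(r)}(n)+O(N^{-r-1}).
\]
Therefore
\[
J_N(\mathcal R)=\frac1N\sum_{N<n\le2N}\Bigl|\int_\R G(v)\prod_{i=1}^sG(v+\ell_i\phi^{(r)}(n))\,dv\Bigr|+o(1).
\]

Let $H=\fl{N^\delta}$, where $3\delta$ is the distance from $I$ to $\Z$. We substitute $v=V(z)$ and average over the intervals $[x,x+H]$ with integers $x\asymp X$, as in the proof of Lemma \ref{lem:local}. On such an interval the weight $\kappa(V(z))V'(z)$ is $O(1/X)$ and varies by $O(H/X^2)$. Moreover,
\[
G(V(z)+\ell_i\phi^{(r)}(n))=g_x(z+\ell_iy_n)+O(H^2/X),
\]
where
\[
g_x(z)=G\bigl(V(x)+V'(x)(z-x)\bigr),\qquad y_n=\phi^{(r)}(n)/V'(x).
\]
Since $H^2/X\to0$, we obtain
\[
J_N(\mathcal R)\ll\frac1X\sum_{x\asymp X}\frac1N\sum_{N<n\le2N}\Bigl|\frac1H\int_x^{x+H}\lambda_\eps(z)\prod_{i=1}^sg_x(z+\ell_iy_n)\,dz\Bigr|+o(1).
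\]
The functions $g_x$ have Lipschitz constant $O(1)$. The sequence $y_n$ is monotone, with gaps $\asymp\gamma=XN^{-r-1}=o(1)$, and $N\gamma\ge H$. So $J_N(\mathcal R)\to0$ by Lemmas \ref{lem:vonNeumann} and \ref{lem:MRTTZ}.

\smallskip
\emph{Now assume that $\ord R_0<r$.} Let $\mathcal I=\{i:\ord R_i\le r\}$. For $i\notin\mathcal I$ we have $R_i\phi(n)\ll N^{-r-1}$, so the corresponding factors equal $G(v)+o(1)$. Their number $q$ is positive, since the list is reduced. Thus, for suitable signs $\beta_n$,
\[
J_N(\mathcal R)=\int_\R G(v)^q\,\frac1N\sum_{N<n\le2N}\beta_n\prod_{i\in\mathcal I}G(v+R_i\phi(n))\,dv+o(1).
\]
Fix a positive integer $M$. We replace $n$ by $n+m$ and average over $1\le m\le M$, which costs $O(M/N)$. The Cauchy--Schwarz inequality in $v$ and $n$ then gives
\begin{equation}\label{eq:vdC}
J_N(\mathcal R)^2\ll\frac1{M^2}\sum_{m,m'\le M}J_N(\mathcal R_{m,m'})+o(1),
\end{equation}
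with an absolute constant. Here $\mathcal R_{m,m'}$ consists of the polynomials $T^mR_i$ and $T^{m'}R_i$ for $i\in\mathcal I$, and its first member is $T^mR_0$.

The list $\mathcal R_{m,m'}$ satisfies \eqref{eq:separated} for all but $O_s(M)$ pairs $(m,m')$. Indeed, $\ord(T^mR_0-T^mR_i)\le r$ for $i\ne0$. Further, the coefficient of $(T-1)^{1+\ord R_0}$ in $T^mR_0$ is a non-constant linear function of $m$, and $1+\ord R_0\le r$. Hence, for given $m'$ and $i$, at most one $m$ satisfies $\ord(T^mR_0-T^{m'}R_i)>r$.

Take a pair for which \eqref{eq:separated} holds, so that in particular $m\ne m'$. Put $j=\max_{i\in\mathcal I}\ord R_i$. If possible, choose $f\in\mathcal I$ with
\[
\ord R_f=j,\qquad\ord(R_0-R_f)=\ord R_0.
\]
If this is impossible, then all $R_i$ with $i\in\mathcal I$ have the same order and the same initial coefficient, and we take $f=0$. Now subtract $T^{m'}R_f$ from all members of $\mathcal R_{m,m'}$. Recall that multiplication by a power of $T$ preserves orders and initial coefficients.

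The resulting list contains the zero polynomial. In the first case its first member has order $\ord R_0$, and no member has smaller order. In the second case its first member $(T^m-T^{m'})R_0$ has order $j+1$, and all members have order at least $j+1$. So the list is reduced in both cases.

The subtraction does not change the orders or the initial coefficients of members of order less than $j$. For members of order $j$, it shifts the coefficient of $(T-1)^j$ by a constant, and exactly one of the $w_j$ values becomes zero. Hence $w_0,\ldots,w_{j-1}$ are unchanged and $w_j$ decreases by one. By the induction hypothesis, $J_N(\mathcal R_{m,m'})\to0$.

For the remaining pairs we use the bound $J_N(\mathcal R_{m,m'})\le5$. Then \eqref{eq:vdC} gives $\limsup J_N(\mathcal R)^2\ll_s1/M$, and it remains to let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The integrand in \eqref{eq:mean} is at most $1$, so we may assume that $I$ is a compact subinterval of $(r,r+1)$. Since the $b_n$ are arbitrary, a dyadic decomposition allows us to sum over $N<n\le2N$. For every $c\in I$ the sequence $n^c$ is uniformly distributed mod $1$. Hence, by dominated convergence, replacing $\lambda(\fl z)$ by $\lambda_\eps(z)$ changes the integral by $O(k\eps)+o(1)$.

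We cover $I$ by $O(L)$ intervals $\{c_*e^{u/L}:0\le u\le1\}$ with $c_*\in I$. On each of them $dc\asymp du/L$. In view of \eqref{eq:translation}, it is enough to show that, for fixed $\eps$,
\[
Q_N=\int_0^1\Bigl|\frac1N\sum_{N<n\le2N}b_n\prod_{j=1}^kG(u+\phi(n+h_j))\Bigr|^2du
\]
tends to zero uniformly in $c_*$ and $(b_n)$. As in \eqref{eq:vdC},
\[
Q_N\le\frac1{M^2}\sum_{m,m'\le M}J_N\bigl(T^{m+h_1},\ldots,T^{m+h_k},T^{m'+h_1},\ldots,T^{m'+h_k}\bigr)+O(M/N).
\]
The difference of two distinct powers of $T$ has order $1\le r$. So Proposition \ref{prop:PET} applies unless $m+h_1=m'+h_j$ for some $j$. Thus $\limsup Q_N\ll k/M$ for every $M$, which proves \eqref{eq:mean}.

Finally, take $b_n=1$. By a diagonal argument, there is a sequence of values of $N$ along which all the correlations tend to zero for almost every $c>1$. Expanding the product
\[
\prod_{j=1}^k\frac{1+\sigma_j\lambda(\fl{(n+j)^c})}2,\qquad\sigma_j\in\{-1,1\},
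\]
we see that every sign pattern of length $k$ has frequency $2^{-k}$ along this sequence.
\end{proof}

\section{Distinct exponents}

In the proof of Theorem \ref{thm:distinct} we need only exponential sums, for which quantitative estimates are available. We keep the notation \eqref{eq:coordinates}, where now $c_*$ lies in an arbitrary fixed compact interval $I\subset(0,\infty)$.

\begin{lemma}\label{lem:Fourier}
Let $G_0(v)=\lambda(\fl{E(v)})1_{[0,2]}(v)$. Then $\widehat{G_0}(\xi)\ll L^{-4}$ for $|\xi|\le X^3$.
\end{lemma}
\begin{proof}
Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} proved that, for fixed $d,B,\delta>0$ and $x^{5/8+\delta}\le H\le x^{1-\delta}$,
\begin{equation}\label{eq:MSTT}
\sum_{x<m\le x+H}\mu(m)e(P(m))\ll H(\log x)^{-B}
\end{equation}
uniformly for real polynomials $P$ of degree at most $d$. For $H\asymp x^{3/4}$ the same bound holds for $\lambda$. To see this, write $\lambda(m)=\sum_{q^2\mid m}\mu(m/q^2)$, apply \eqref{eq:MSTT} for $q\le(\log x)^B$, and note that the other $q$ contribute $O(H(\log x)^{-B}+x^{1/2})$.

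We split the integral
\[
\widehat{G_0}(\xi)=\int_{E(0)}^{E(2)}\lambda(\fl z)e(-\xi V(z))V'(z)\,dz
\]
into intervals with integer endpoints and of length $H=\fl{X^{3/4}}$. Discarding the incomplete intervals and replacing $V'$ by a constant on each of the others costs $O(H/X)$. On each interval, $\xi V(z)$ differs from its Taylor polynomial of degree $15$ by $O(X^3(H/X)^{16})=O(1/X)$. It remains to fix the fractional part of $z$ and apply the above bound with $B=4$.
\end{proof}

The second ingredient is a large values estimate, obtained by the Hal\'asz--Montgomery method (see \cite{M}).

\begin{lemma}\label{lem:large}
Let $|b_n|\le1$ and $B(\xi)=N^{-1}\sum_{N<n\le2N}b_ne(\xi\phi(n))$. Then the set of $\xi\in[-X^3,X^3]$ with $|B(\xi)|>1/L$ has measure $O(L^5)$.
\end{lemma}
\begin{proof}
Since $|\phi^{(j)}|\asymp N^{-j}$, van der Corput's estimate \cite[Theorem 2.9]{GK} gives a constant $\delta>0$, depending only on $I$, such that
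\[
\frac1N\sum_{N<n\le2N}e(\tau\phi(n))\ll|\tau|^{-1}+N^{-\delta}\qquad\text{for }0<|\tau|\le2X^3.
\]
Let $\xi_1,\ldots,\xi_R$ be a maximal $L^3$-separated subset of the set in question. For suitable $\theta_i$ of modulus $1$, the Cauchy--Schwarz inequality yields
\[
\frac{R^2}{L^2}\le\frac1N\sum_{N<n\le2N}\Bigl|\sum_{i\le R}\theta_ie(\xi_i\phi(n))\Bigr|^2\le R+O(R^2L^{-3}).
\]
Hence $R\ll L^2$, and the set is covered by $R$ intervals of length $2L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
We may assume that $|b_n|\le1$. By Plancherel's theorem,
\[
\int_0^1\Bigl|\frac1N\sum_{N<n\le2N}b_nG_0(u+\phi(n))\Bigr|^2du\le\int_\R|\widehat{G_0}(\xi)B(\xi)|^2\,d\xi.
\]
The total variation of $G_0$ is $O(X)$, so $\widehat{G_0}(\xi)\ll X/|\xi|$ and the range $|\xi|>X^3$ contributes $O(1/X)$. The set where $|B(\xi)|\le1/L$ contributes $O(L^{-2})$. By Lemmas \ref{lem:Fourier} and \ref{lem:large}, the remaining $\xi$ contribute $O(L^{-3})$.

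Now we cover $I$ as in the previous section and use \eqref{eq:translation}. Since any of the $b_n$ may be replaced by zero, we obtain
\[
\int_I\Bigl|\frac1N\sum_{N<n\le N'}b_n\lambda(\fl{n^c})\Bigr|^2dc\ll(\log N)^{-2}
\]
uniformly for $N<N'\le2N$. This bound is summable along $N_i=\fl{(1+\eps)^i}$. Hence, for almost every $c\in I$, the sum over $N_i<n\le N_{i+1}$ is $o(N_i)$, and so
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n\le N}b_n\lambda(\fl{n^c})\Bigr|\le\eps.
\]
Letting $\eps\to0$ along a sequence, and covering $(0,\infty)$ by countably many intervals $I$, proves the first assertion. The second one is the case $b_n=\prod_{j<k}\lambda(\fl{n^{c_j}})$.
\end{proof}

\end{document}
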